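# The exact geometric side of the local relative trace formula for p-adic symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delorme, Harinck and Souaifi proved that, for a split group and an unramified quadratic extension, the truncated kernel of the local relative trace formula equals an integral of weighted orbital integrals up to an exponentially small error. We show that the error is zero once the truncation parameter is a fixed distance from the walls, and that this holds for every Galois pair. For an arbitrary p-adic symmetric pair we show that the truncated kernel is exactly an exponential polynomial. We then give a necessary and sufficient condition for its expansion in weighted orbital integrals.

## 1. Introduction

### 1.1. Previous results

Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field of order $q$. Groups and cocharacters are defined over $F$, and we identify groups with their $F$-points. Let $G$ be connected reductive with an involution $\theta$. Put $H=(G^\theta)^\circ$, and let $\mathfrak g=\mathfrak h\oplus\mathfrak p$ be the eigenspace decomposition. For $f=f_1\otimes f_2$ with $f_i\in C_c^\infty(G)$, put
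$$K_f(x,y)=\int_G f_1(g)f_2(x^{-1}gy)\,dg,\qquad K^T(f)=\int_{Z\backslash (H\times H)}K_f(x,y)\,u_T(x)u_T(y)\,d(x,y).$$
Here $Z$ is the largest split torus of $H$ that is central in $G$, embedded diagonally. The truncation function $u_T$ and the distance $d(T)$ to the walls are defined below.

Delorme, Harinck and Souaifi [DHS, Theorem 2.3] assume that $G=\operatorname{Res}_{E/F}H_E$ with $H$ split, $E/F$ unramified quadratic, and $p$ odd. They construct an integral $J^T(f)$ of weighted orbital integrals and prove, for each $\delta>0$, that
$$|K^T(f)-J^T(f)|\le Ce^{-\varepsilon\|T\|}\qquad\text{when } d(T)\ge\delta\|T\|. \tag{1}$$

Their model is Arthur's theorem in the group case [A]. Delorme and Harinck [DH] supplied the spectral side for $\mathrm{PGL}_2$. Beuzart-Plessis [BP] proved a simple trace formula for general Galois pairs, with a cuspidality condition on the test functions. Li [Li] treated the infinitesimal Guo–Jacquet case, and Sparling [Sp] a different infinitesimal integral over $H\backslash G$. To my knowledge, (1) is the best previous result on $K^T(f)$ for arbitrary test functions.

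### 1.2. Setting

Integrating the $f_i$ over $Z$ replaces $(G,H)$ by $(G/Z,H/Z)$ without changing $K^T(f)$. **We therefore assume $Z=1$.**

Let $A$ be a maximal split torus of $H$, of rank $r$. Put $\mathfrak a=X_*(A)\otimes\mathbb R$ and $a^\lambda=\lambda(\varpi^{-1})$. The nonzero weights of $A$ on $\mathfrak g$ form a root system $\Phi$ (Lemma 1), with Weyl group $W$. We give $\mathfrak a$ the inner product $(X,Y)=\sum_\alpha\dim\mathfrak g_\alpha\,\alpha(X)\alpha(Y)$.

Fix a closed chamber $\mathfrak a^+$ with simple roots $\alpha_1,\dots,\alpha_r$. Let $\omega_i\in X_*(A)$ be the primitive generator of the ray of the $i$-th fundamental coweight. Write $X\le Y$ if $(\omega_i,X)\le(\omega_i,Y)$ for all $i$. Put $d(T)=\min_i\alpha_i(T)$ and $T_0=\sum_i\omega_i$. Let $T_I$ be the orthogonal projection of $T$ to $\mathfrak a_I=\sum_{i\in I}\mathbb R\omega_i$.

Let $M_0=Z_H(A)$. Let $\tau:M_0\to\mathfrak a$ be the continuous homomorphism with $\tau(a^\lambda)=\lambda$, and put $\Lambda=\tau(M_0)$. Let $K\subset H$ be the stabilizer of a special point of the apartment of $A$. For $x\in KmK$ with $m\in M_0$, let $c(x)\in\mathfrak a^+$ be the $W$-conjugate of $\tau(m)$. For $T\in\Lambda\cap\mathfrak a^+$ define
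$$u_T(x)=\mathbf 1[c(x)\le T].$$
For Galois pairs this is the truncation of [A] and [DHS], up to rescaling $\mathfrak a$. A *quasi-polynomial* on a lattice is a function that is polynomial on each coset of a sublattice of finite index.

For a cocharacter $\lambda$ acting on a vector space $V$, let $V_j(\lambda)$ be the weight spaces, and put $\rho_V(\lambda)=\sum_{j>0}j\dim V_j(\lambda)$. For a cocharacter $\lambda$ of $H$ put
$$t_j(\lambda)=\dim\mathfrak p_j(\lambda)-\dim\mathfrak h_j(\lambda),\qquad \kappa(\lambda)=\sum_{j>0}j\,t_j(\lambda)=\rho_{\mathfrak g}(\lambda)-2\rho_{\mathfrak h}(\lambda).$$
Call $\lambda$ *balanced* if $t_j(\lambda)=0$ for all $j>0$. Our criterion is the following.

> **(C)** $\kappa\ge0$, and every cocharacter $\lambda$ of $H$ with $\kappa(\lambda)=0$ is balanced.

The inequality $\kappa\ge0$ is the temperedness inequality of Benoist and Kobayashi [BK]. The function $\kappa$ extends to $\mathfrak a$ and is linear on each chamber. For $w,w'\in W$, let $\kappa_{w,w'}$ be the linear form equal to $\frac12(\kappa(wX)+\kappa(w'X))$ on $\mathfrak a^+$. Put
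$$\mathcal E=\{T\mapsto\kappa_{w,w'}(T_I)\ :\ w,w'\in W,\ I\subset\{1,\dots,r\}\}.$$

Suppose that $\kappa\ge0$ and that $g\in G$ is regular (§4). Then $H\cap gHg^{-1}$ has a unique maximal split torus $A_g$. We give its maximal compact subgroup volume 1, and embed $A_g$ in $H\times H$ by $a\mapsto(a,g^{-1}ag)$. Put
$$\mathcal U_T(g,x,y)=\int_{A_g}u_T(ax)\,u_T(g^{-1}agy)\,da.$$
When $d(T)$ is large in terms of $(g,x,y)$, this equals a unique quasi-polynomial $v_T(g,x,y)$ in $T$, given explicitly in Proposition 8. Define
$$J^T(f)=\int_G f_1(g)\int_{A_g\backslash(H\times H)}f_2(x^{-1}gy)\,v_T(g,x,y)\,d(x,y)\,dg. \tag{2}$$
The same formula with $\mathcal U_T$ in place of $v_T$ gives $K^T(f)$.

In the setting of [DHS], (2) is their $J^T(f)$. Indeed, the Weyl integration formula in $g$ turns $\mathcal U_T$ into their weight $u_M$. Their weight $v_M$ is a quasi-polynomial that equals $u_M$ far out in an open cone [DHS, Lemma 2.10 and proof of Lemma 2.8], so it is $v_T$.

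### 1.3. New results

**Theorem A.** *For every symmetric pair and every $f$, there are a constant $C_f$ and quasi-polynomials $p_\chi(\cdot,f)$ of degree at most $r$ such that*
$$K^T(f)=\sum_{\chi\in\mathcal E}p_\chi(T,f)\,q^{-\chi(T)}\qquad\text{whenever } d(T)\ge C_f.$$

**Theorem B.** *Assume* (C).

1. *The integral (2) converges absolutely, and $J^T(f)=p_0(T,f)$. Every nonzero $\chi\in\mathcal E$ satisfies $\chi(T)\ge c\,d(T)$ on $\mathfrak a^+$, for some $c>0$. In particular (1) holds, and its error is the finite sum over $\chi\neq0$.*
2. *If every cocharacter of $H$ is balanced, then*
$$\boxed{K^T(f)=J^T(f)\quad\text{whenever } d(T)\ge C_f.}$$
*This applies to $G=\operatorname{Res}_{E/F}H_E$ for every connected reductive $H$, every quadratic extension $E/F$ and every $p$.*
3. *If some cocharacter is not balanced, there is an $f$ for which this equality fails, however large $C_f$ is taken.*

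**Theorem C.** *Condition* (C) *is necessary for the expansion (1). More precisely:*

1. *If $\kappa$ takes a negative value, then $K^{kT_0}(f)$ grows exponentially in $k$ for some $f$.*
2. *If $\kappa\ge0$ but* (C) *fails, there are $f$ and $d\ge1$ such that $K^{kT_0}(f)\gg k^d$ for large $k$, while every weight $v_T(g,x,y)$ with $g\in\operatorname{supp}f_1$ has degree less than $d$.*

Call the pair *nice* if, over $\bar F$, a Cartan subspace of $\mathfrak p$ has abelian centralizer in $\mathfrak g$ and a reduced root system. These pairs were studied by Sekiguchi [Se].

**Theorem D.** *Every nice pair satisfies* (C). *If $H$ is split,* (C) *holds only for nice pairs.*

Thus Theorem B also covers all pairs given over $\bar F$ by a Chevalley involution, such as $(\mathrm{GL}_n,\mathrm{SO}_n)$ and $(\mathrm{Sp}_{2n},\mathrm{GL}_n)$. It covers all forms of $(\mathrm{GL}_{2n},\mathrm{GL}_n\times\mathrm{GL}_n)$, $(\mathrm{SO}_{2n+2},\mathrm{SO}_{n+2}\times\mathrm{SO}_n)$ and $(E_6,A_5A_1)$. The expansion fails for $(\mathrm{GL}_{2n+1},\mathrm{GL}_{n+1}\times\mathrm{GL}_n)$, although $\kappa\ge0$ there. We do not treat the spectral side.

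The main point is that $K_f$ satisfies exact recurrences at infinity before it is decomposed into orbits. This is in the spirit of the asymptotics of Casselman and Bernstein (see [BeK]). The same analysis controls the singular set, so no bound on orbital integrals is needed as input.

## 2. Preliminaries

Fix a matrix embedding of $G$, and put $\sigma(g)=1+\log_q\max(\|g\|,\|g^{-1}\|)$, using the maximum norm. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the groups and on fixed compact sets and test functions. We use the following standard facts for $G$, $H$ and their Levi subgroups.

* **(S1)** The double cosets of a special maximal compact subgroup correspond to the Weyl orbits in $\tau(M_0)$ [Ti, §3.3]. The distance between the orbits attached to $x$ and $x_1xx_2$ is $O(\sigma(x_1)+\sigma(x_2))$ [Ka, §2].
* **(S2)** The factors of an Iwasawa decomposition $x=umk$ satisfy $\sigma(u)+\sigma(m)\ll\sigma(x)$ [Wa, Lemme II.3.1].
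* **(S3)** Let $J$ be a compact open subgroup of a reductive group $R$. For cocharacters $\lambda$ of a fixed split torus, $[J:J\cap a^\lambda Ja^{-\lambda}]\asymp q^{\rho_{\mathfrak r}(\lambda)}$ [Wa, §I.1].

The root system in the next lemma appears in [HW] and [GO].

**Lemma 1.** (a) *Let $\alpha\in\Phi$, and let $0\ne e\in\mathfrak g_\alpha$ lie in $\mathfrak h$ or in $\mathfrak p$. There is an $\mathfrak{sl}_2$-triple $(e,d\alpha^\vee(1),e')$ with $\alpha^\vee\in X_*(A)$ and with $e'\in\mathfrak g_{-\alpha}$ in the same $\theta$-eigenspace as $e$. This part does not require $Z=1$.*

(b) *$\Phi$ is a root system, $W$ contains the Weyl group $W_H$ of $H$, and every $w\in W$ is induced by some $n_w\in N_G(A)$.*

(c) *$\mathfrak a^+$ lies in a closed Weyl chamber of a maximal split torus of $G$. Hence $G$-conjugate cocharacters of $A$ are $W$-conjugate.*

*Proof.* By Jacobson–Morozov there is $y$ with $[[e,y],e]=2e$. Replace $y$ by its component of weight $-\alpha$ with the same $\theta$-sign as $e$. Morozov's lemma completes $(e,[e,y])$ to a triple, and we project its third member in the same way. The triple integrates to a map $\mathrm{SL}_2\to G$. Its diagonal cocharacter $\alpha^\vee$ lies in $Z_H(A)$, hence in $A$. This proves (a).

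The Weyl element of this $\mathrm{SL}_2$ centralizes $(\ker\alpha)^\circ$ and inverts $\alpha^\vee$. So it normalizes $A$ and induces the reflection $s_\alpha$. The numbers $\beta(\alpha^\vee)$ are integers, and $\Phi$ spans $\mathfrak a^*$ because $Z=1$. This gives (b).

For (c), take a maximal split torus containing $A$ and a closed chamber containing $T_0$. Each root of that torus restricts to an element of $\Phi\cup\{0\}$, so it does not change sign on $\mathfrak a^+$. ∎

We need three elementary inequalities.

* **(R1)** If $X\not\le0$, then some $i$ has both $(\omega_i,X)>0$ and $\alpha_i(X)>0$.
* **(R2)** If $X\ge0$, then $\alpha_i(X)\le C(\omega_i,X)$.
* **(R3)** If $X\in\mathfrak a^+$ and $\omega\in W\omega_i\setminus\{\omega_i\}$, then $(\omega_i-\omega,X)\ge c\,\alpha_i(X)$, with $c>0$.

For (R1) and (R2), expand $X$ in the simple coroots, whose mutual inner products are nonpositive. This gives (R2) at once. It gives (R1) because the positive part $X_+$ satisfies $(X_+,X)\ge(X_+,X_+)>0$. Statement (R3) follows from $\omega\le s_i\omega_i$.

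Also, $T_I$ is the average of $T$ under $\langle s_j:j\notin I\rangle$. So for $T\in\mathfrak a^+$ we have $T_I\le T$, and $T_I\in\mathfrak a^+$ by (R2).

**Lemma 2.** *Let $\ell_1,\dots,\ell_m$ be rational linear forms on $\mathbb R^n$. For $z\in\frac1N\mathbb Z^m$ put $\Pi(z)=\{X:\ell_j(X)\le z_j\text{ for all }j\}$. Consider the $z$ for which $\Pi(z)$ is a simple polytope of a fixed combinatorial type: the vertices $X_S(z)$ are indexed by a fixed family of $n$-element sets $S$, and exactly the inequalities in $S$ are tight at $X_S(z)$. For any real linear form $\chi$, there are quasi-polynomials $p_S$ of degree at most $n$ such that, for these $z$,*
$$\sum_{X\in\mathbb Z^n\cap\Pi(z)}q^{-\chi(X)}=\sum_Sp_S(z)\,q^{-\chi(X_S(z))}.$$

*Proof.* Brion's theorem [Br] expresses $\sum_X e^{\xi(X)}$ as the sum of the meromorphic generating functions of the tangent cones at the vertices. The term indexed by $S$ is $e^{\xi(X_S(z))}R_S(\xi,z)$. Here $R_S$ is periodic in $z$, and its denominator is a product of $n$ factors $1-e^{\xi(e)}$ with $e\ne0$. Put $\xi=-\chi\log q+t\xi_0$ with $\xi_0$ generic, and take the constant term at $t=0$. ∎

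## 3. Proof of Theorem A

Let $R$ be $G$ or $H$, and let $\nu\in X_*(A)$. Let $P=MU$ be the parabolic subgroup of $R$ with $M=Z_R(\nu)$ and $\mathfrak u=\bigoplus_{j>0}\mathfrak r_j(\nu)$. Let $\bar U$ be the opposite unipotent radical. We say that $a\in A$ is *deep* if $|\alpha(a)|$ is sufficiently large for all weights $\alpha$ of $\mathfrak u$. No condition is imposed on the roots of $M$.

**Lemma 3.** (a) *If $\Omega\subset R$ is compact and $V$ is a neighbourhood of $\Omega\cap P$, then $\Omega\cap a\Omega a^{-1}\subset V$ for deep $a$.*

(b) *For $\phi_1,\phi_2\in C_c^\infty(R)$, the function $k(a)=\int_R\phi_1(g)\phi_2(a^{-1}ga)\,dg$ satisfies $k(aa^\nu)=q^{-\rho_{\mathfrak r}(\nu)}k(a)$ for deep $a$.*

*Proof.* (a) Let $e$ span the line $\bigwedge^{\dim\mathfrak u}\mathfrak u$ in $\bigwedge^{\dim\mathfrak u}\mathfrak r$, and let $\psi$ be its weight. The stabilizer of this line is $P$. By Poincaré–Birkhoff–Witt, the module generated by $e$ is $Fe\oplus V_1$, where each weight of $V_1$ is $\psi$ minus a nonempty sum of weights of $\mathfrak u$.

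Suppose that $g$ and $a^{-1}ga$ lie in $\Omega$. Then the $V_1$-component of $ge=\psi(a)^{-1}a\,(a^{-1}ga)e$ tends to zero uniformly as $a$ becomes deep. So every limit point of such $g$ lies in $\Omega\cap P$, and (a) follows by compactness.

(b) Choose a compact open subgroup $J$ under which both $\phi_i$ are bi-invariant. We claim that for deep $a$ and all $(\bar u,m,u)\in\bar U\times M\times U$,
$$\phi_1(\bar umu)\,\phi_2(a^{-1}\bar umua)=\phi_1(mu)\,\phi_2(a^{-1}\bar uma).$$
If the left side is nonzero, then (a) shows that $\bar u\in J$ and that $u$ lies in a fixed compact set. If the right side is nonzero, then $u$ and $a^{-1}\bar ua$ lie in fixed compact sets. In both cases $\bar u\in J$ and $a^{-1}ua\in J$, so the two sides agree.

Integrate the right side over the open cell $\bar UMU$, which has full measure. Replacing $a$ by $aa^\nu$ does not change $a^{-1}ma$. The substitution $\bar u\mapsto a^\nu\bar ua^{-\nu}$ then gives the factor $q^{-\rho_{\mathfrak r}(\nu)}$. ∎

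**Proof of Theorem A.** Since $u_T$ is bi-$K$-invariant, we may average and assume that $f_1$ and $f_2$ are bi-$K$-invariant. Then $K_f$ is bi-$K$-invariant in each variable. For $\lambda\in\Lambda$ choose $m_\lambda\in\tau^{-1}(\lambda)$, and put
$$\beta(\lambda)=\frac{\operatorname{vol}(Km_\lambda K)}{|W_H\lambda|\,|\operatorname{Stab}_W\lambda|}.$$
The Cartan decomposition gives
$$K^T(f)=\sum_{w,w'\in W}\ \sum_{Y,Y'\le T}\beta(wY)\beta(w'Y')\,K_f(m_{wY},m_{w'Y'}),$$
where $Y\in\mathfrak a^+\cap w^{-1}\Lambda$ and $Y'\in\mathfrak a^+\cap w'^{-1}\Lambda$.

Put $\Gamma=\bigoplus_i\mathbb Z_{\ge0}\,\omega_i$. Write $Y=\xi+X$ with $X=\sum n_i\omega_i\in\Gamma$ and $\xi\in\sum_i[0,1)\omega_i$. There are finitely many possible $\xi$, and we may take $m_{wY}=n_wa^Xn_w^{-1}m_{w\xi}$. By Lemma 1(c) and (S1), the Cartan projection of this element *in $G$* is $Y+O(1)$.

If $K_f(x,y)\ne0$, then $y\in(\operatorname{supp}f_1)^{-1}\,x\operatorname{supp}f_2$. So in a nonzero term $Y'-Y$ is bounded, and $Y'=\xi'+X$ with $\xi'$ in a finite set. Therefore
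$$K^T(f)=\sum_{\iota=(w,w',\xi,\xi')}\ \sum_{X\in\Gamma}c_\iota(X)\,\mathbf 1[X+\zeta_\iota\le T]. \tag{3}$$
The outer sum is finite, and $\zeta_\iota$ is the least upper bound of $\xi$ and $\xi'$. The coefficient $c_\iota(X)$ is zero if $\xi'+X\notin\mathfrak a^+$. Otherwise
$$c_\iota(X)=\beta(w(\xi+X))\,\beta(w'(\xi'+X))\int_G\phi_1(g)\phi_2(a^{-X}ga^X)\,dg, \tag{4}$$
where $\phi_1(g)=f_1(n_wgn_{w'}^{-1})$ and $\phi_2(g)=f_2(m_{w\xi}^{-1}n_wgn_{w'}^{-1}m_{w'\xi'})$.

Suppose that $n_i$ is large, and replace $X$ by $X+\omega_i$. The stabilizers in $\beta$ and the condition $\xi'+X\in\mathfrak a^+$ do not change. By Lemma 3(b), the integral in (4) is multiplied by $q^{-\rho_{\mathfrak g}(\omega_i)}$. We also have
$$\operatorname{vol}(KamK)=\operatorname{vol}(K)^2\Big/\int_H\mathbf 1_K(x)\mathbf 1_{mKm^{-1}}(a^{-1}xa)\,dx.$$
So by Lemma 3(b) for $H$, the two volumes are multiplied by $q^{\rho_{\mathfrak h}(w\omega_i)}$ and $q^{\rho_{\mathfrak h}(w'\omega_i)}$. Since $\rho_{\mathfrak g}$ is $W$-invariant, there is $N$ such that
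$$c_\iota(X+\omega_i)=q^{-\kappa_{w,w'}(\omega_i)}c_\iota(X)\qquad\text{whenever } n_i\ge N. \tag{5}$$

Partition $\Gamma$ according to the values of $\min(n_i,N)$. By (3) and (5), $K^T(f)$ is a finite linear combination, with constant coefficients, of sums
$$\sum_{X\in\Gamma\cap\mathfrak a_I,\ X\le T'}q^{-\kappa_{w,w'}(X)},\qquad T'=T-\zeta,$$
where each $\zeta$ is a fixed rational vector. Choose $C_f$ so that $d(T)\ge C_f$ implies $d(T')>0$ in all these sums. Consider the polytope
$$\{X\in\mathfrak a_I:\ \alpha_i(X)\ge0\text{ and }(\omega_i,X)\le(\omega_i,T')\text{ for all }i\in I\}.$$
Its points satisfy $X\le T'$. Otherwise (R1) would give $i\notin I$ with $0=\alpha_i(X)>\alpha_i(T')$. So the sum runs over the lattice points of this polytope.

By (R2), the two inequalities of index $i$ are never both tight. Hence the polytope is a combinatorial cube, with vertices $T'_{I'}$ for $I'\subset I$. Lemma 2 finishes the proof. ∎

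## 4. Descent and regular elements

The basic structure theory here is classical (see [RR]). We include the proofs in the form we need.

Put $s(g)=g\theta(g)^{-1}$, so that $s(x^{-1}gy)=x^{-1}s(g)x$ for $x,y\in H$. Let $\mathfrak l_g$ be the generalized 1-eigenspace of $\operatorname{Ad}s(g)$, and let $l$ be its least possible dimension. Let $D(g)$ be the coefficient of $t^l$ in $\det(t+1-\operatorname{Ad}s(g))$. This is a nonzero $H\times H$-invariant regular function. We call $g$ *regular* if $D(g)\ne0$, that is, if $\dim\mathfrak l_g=l$.

Call $g$ *$\theta$-semisimple* if $s=s(g)$ is semisimple. Then $L=Z_G(s)^\circ$ is reductive and $\theta$-stable, with Lie algebra $\mathfrak l=\mathfrak l_g$. Write $\mathfrak l'=[\mathfrak l,\mathfrak l]$. The involution $\theta'=\operatorname{Ad}(s)\theta$ has fixed space $\operatorname{Ad}(g)\mathfrak h$. Hence
$$H_g:=(H\cap gHg^{-1})^\circ=(L^\theta)^\circ.$$
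Let $t_j^L$ and $\kappa^L$ be the invariants of the pair $(L,H_g)$.

**Lemma 4.** *Let $g$ be $\theta$-semisimple.*

(a) *For a cocharacter $\lambda$ of $H_g$, we have $2t_j^L(\lambda)=t_j(\lambda)+t_j(g^{-1}\lambda g)$. The same identity holds for $\kappa$.*

(b) *For small $X\in\mathfrak p\cap\mathfrak l$, the space $\mathfrak l_{e^Xg}$ is the generalized kernel of $\operatorname{ad}X$ on $\mathfrak l$. The elements $ke^Xgk'$, with $k,k'\in K$ and $X$ small, fill a neighbourhood of $g$.*

*Proof.* (a) The right side is minus the trace of $\theta+\theta'=(1+\operatorname{Ad}s)\theta$ on $\mathfrak g_j(\lambda)$. The map $\theta$ exchanges the $z$- and $z^{-1}$-eigenspaces of $\operatorname{Ad}s$, and $1+\operatorname{Ad}s$ kills the $(-1)$-eigenspace. So only $\mathfrak l$ contributes to the trace.

(b) We have $s(e^Xg)=se^{2X}$, which gives the first claim. The space $\mathfrak h+\operatorname{Ad}(g)\mathfrak h$ contains the image of $\theta'-\theta=(\operatorname{Ad}s-1)\theta$, which is a complement to $\mathfrak l$. Hence $(k,X,k')\mapsto ke^Xgk'$ is submersive at $(1,0,1)$. ∎

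**Lemma 5.** *Let $\lambda,\mu$ be $G$-conjugate cocharacters of $H$, and put $\mathcal T=\{g\in G:g\mu g^{-1}=\lambda\}$. Some $\theta$-semisimple $g$ minimizes $\dim\mathfrak l_g$ on $\mathcal T$. For any such $g$, let $A'$ be a maximal split torus of $H_g$ containing the image of $\lambda$. Then:*

(a) $\mathfrak p\cap\mathfrak l'_0(\lambda)=0$.

(b) *If $\kappa\ge0$ and $\kappa(\lambda)=\kappa(\mu)=0$, then $\kappa^L$ vanishes near $\lambda$ in $X_*(A')\otimes\mathbb R$.*

(c) *If in addition* (C) *holds, then $g$ is regular.*

*Proof.* For $g\in\mathcal T$, the element $s(g)$ commutes with $\lambda$. Write its Jordan decomposition as $s_0e^N$. Since $\theta$ inverts $s(g)$, we have $N\in\mathfrak p$. Then $e^{-N/2}g$ lies in $\mathcal T$ and $s(e^{-N/2}g)=s_0$. This element is $\theta$-semisimple and has the same $\mathfrak l$.

(a) For small $X\in\mathfrak p\cap\mathfrak l'_0(\lambda)$ we have $e^Xg\in\mathcal T$. By minimality and Lemma 4(b), $\operatorname{ad}X$ is nilpotent on $\mathfrak l$. So the Killing form of $\mathfrak l'$ vanishes on $\mathfrak p\cap\mathfrak l'_0(\lambda)$. It is also nondegenerate there, being invariant under $\theta$ and $\lambda$.

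(b) For a nonzero weight $\alpha$ of $A'$ on $\mathfrak l$, put $m_\alpha=\dim(\mathfrak l_\alpha\cap\mathfrak p)-\dim(\mathfrak l_\alpha\cap\mathfrak h)$. Then $m_{-\alpha}=m_\alpha$ and $\kappa^L=\frac12\sum m_\alpha|\alpha|$. Lemma 4(a) gives $\kappa^L\ge0$ and $\kappa^L(\lambda)=0$. For small $Y$,
$$\kappa^L(\lambda+Y)+\kappa^L(\lambda-Y)=\sum_{\alpha(\lambda)=0}m_\alpha|\alpha(Y)|. \tag{6}$$
The right side is at most $0$ by (a). So both terms on the left vanish.

(c) Choose a cocharacter $\lambda'$ of $A'$ with $\kappa^L(\lambda')=0$ on which the weights of $\mathfrak l$, including $0$, take distinct values. By Lemma 4(a) and (C), both $\lambda'$ and $g^{-1}\lambda'g$ are balanced. By Lemma 4(a) again, every $m_\alpha$ is zero.

Suppose that a nonzero weight $\alpha$ exists. Then $\mathfrak l_\alpha\cap\mathfrak h$ and $\mathfrak l_\alpha\cap\mathfrak p$ are both nonzero. Apply Lemma 1(a) in $L$ to a nonzero $e\in\mathfrak l_\alpha\cap\mathfrak h$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}e'$ injects $\mathfrak l_\alpha\cap\mathfrak p$ into $\mathfrak p\cap\mathfrak l'_0(\lambda)$. This contradicts (a).

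So $\lambda$ is central in $L$, and (a) says that $\mathfrak p\cap\mathfrak l$ is central in $\mathfrak l$. By Lemma 4(b), $\dim\mathfrak l_{g'}$ is constant for $g'$ near $g$. Regular elements are dense, so $g$ is regular. ∎

Call a subtorus $B\subset A$ *flat* if $\mathfrak b=X_*(B)\otimes\mathbb R$ is an intersection of root hyperplanes of $\Phi$. The empty intersection is allowed.

**Lemma 6.** *Assume $\kappa\ge0$, and let $g$ be regular. Then $g$ is $\theta$-semisimple and $\mathfrak p\cap\mathfrak l$ is central in $\mathfrak l$. The group $H_g$ has a unique maximal split torus $A_g$, and it is central in $L$. Moreover $HgH$ contains an element $\gamma$ such that $B=A_\gamma$ is a flat subtorus of $A$ and, for some $w\in W$,*
$$\gamma^{-1}b\gamma=w(b)\qquad(b\in B). \tag{7}$$

We call such a $\gamma$ *standard of type $(B,w)$*.

*Proof.* Apply Lemma 5(a), with $\lambda=\mu=0$, to the element $e^{-N/2}g$ above. It gives $\mathfrak p\cap\mathfrak l'=0$. The nilpotent element $N$ lies in this space, so $N=0$. For a cocharacter $\lambda$ of $H_g$ we now have $0\le\kappa^L(\lambda)=-\rho_{\mathfrak l}(\lambda)$. So $\lambda$ is central in $L$.

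Conjugate both $A_g$ and $g^{-1}A_gg$ into $A$ by elements of $H$. This gives $\gamma\in HgH$ with $B=A_\gamma\subset A$ and $\gamma^{-1}B\gamma\subset A$. By Lemma 1(c), $X_*(B)\otimes\mathbb Q$ is the union, over $w\in W$, of the subspaces on which $\operatorname{Ad}\gamma^{-1}$ equals $w$. It therefore equals one of them, which gives (7).

Finally, the smallest flat subtorus containing $B$ has the same centralizer in $G$ as $B$. It therefore commutes with $s(\gamma)$, lies in $H_\gamma$, and equals $B$. ∎

If $g$ is regular and $X\in\mathfrak p\cap\mathfrak l$ is small, then $e^Xg$ and $g$ have the same $\mathfrak l$, the same $A_g$, and the same map $a\mapsto g^{-1}ag$ on $A_g$. So the family of quotients in (2) is locally trivial, and the integrands below are measurable.

## 5. The weights

In this section we assume $\kappa\ge0$.

Put $\mathcal R=\bigcup_iW\omega_i$, and write $T(\omega)=(\omega_i,T)$ for $\omega\in W\omega_i$. Each $\omega\in\mathcal R$ defines a parabolic subgroup $M_\omega U_\omega$ of $H$ as in §3. For $x=umk\in U_\omega M_\omega K$, define the Iwasawa height
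$$\ell_\omega(x)=\sum_jj\,\log_q\bigl|\det(\operatorname{Ad}m\mid\mathfrak g_j(\omega))\bigr|\in\mathbb Z.$$
On $M_\omega$ this is a homomorphism, equal to $-\ell_{-\omega}$. On $M_0$ it equals $(\omega,\tau(\cdot))$. By (S2), $|\ell_\omega(x)|\ll\sigma(x)$.

The next lemma adapts Arthur's geometric lemma [A, §5] to the root system $\Phi$.

**Lemma 7.** *There is a constant $C$ with the following property. Let $B$ be flat, $b\in B$ and $h,x\in H$, and suppose that $d(T)\ge C(\sigma(h)+\sigma(x))$. Then $u_T(h^{-1}bx)=1$ if and only if*
$$(\omega,\tau(b))\le T(\omega)+\ell_\omega(h)+\ell_{-\omega}(x)\qquad\text{for all }\omega\in\mathcal R\cap\mathfrak b.$$

*Proof.* Put $X=\tau(b)$ and $\sigma=\sigma(h)+\sigma(x)$. Moving $\mathfrak a^+$ and $T$ together by $W$ changes neither $u_T$ nor the numbers $T(\omega)$. So we may assume $X\in\mathfrak a^+$. By (S1), $Y=c(h^{-1}bx)$ equals $X+O(\sigma)$. We claim that, for a large constant $C_1$,
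$$\alpha_i(X)\ge C_1\sigma\ \Longrightarrow\ (\omega_i,Y)=(\omega_i,X)-\ell_{\omega_i}(h)-\ell_{-\omega_i}(x). \tag{8}$$

Write $h=u_1m_1k_1$ and $x=\bar u_2m_2k_2$, using the parabolic subgroups of $\omega_i$ and $-\omega_i$. All roots of $U_{\omega_i}$ are at least $C_1\sigma$ on $X$. Write $u_1$ and $\bar u_2$ as exponentials and use (S2). For $C_1$ large, both $x^{-1}(b^{-1}u_1^{-1}b)x$ and $m_1^{-1}(b\bar u_2b^{-1})m_1$ then lie in $K$. Hence $h^{-1}bx\in Km_1^{-1}bm_2K$.

By (S1) for $M_{\omega_i}$, the point $Y$ is $W$-conjugate to some $Y'=X+O(\sigma)$ with $(\omega_i,Y')=\ell_{\omega_i}(m_1^{-1}bm_2)$. By (R3), for $C_1$ large,
$$(\omega_i,Y)=\max_{\omega\in W\omega_i}(\omega,Y')=(\omega_i,Y').$$
This proves (8).

Suppose that $Y\not\le T$. By (R1), some $i$ has $(\omega_i,Y)>T(\omega_i)$ and $\alpha_i(Y)>d(T)$. For $C$ large this gives $\alpha_i(X)\ge C_1\sigma>0$. Since $\mathfrak b$ is a union of faces of chambers, $\omega_i\in\mathfrak b$. By (8), the inequality for $\omega_i$ fails.

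Conversely, suppose that $Y\le T$ but that the inequality fails for some $\omega\in W\omega_i$. Then
$$(\omega_i,T)\ge(\omega_i,Y)\ge(\omega,Y)\ge(\omega_i,T)-O(\sigma).$$
By (R2), $\alpha_i(Y)\ge d(T)-O(\sigma)$. For $C$ large, (R3) forces $\omega=\omega_i$. Then (8) gives $(\omega_i,Y)>(\omega_i,T)$, a contradiction. ∎

For a flat $B$ and $z\in\mathbb Z^{\mathcal R\cap\mathfrak b}$, put
$$\Pi_B(z)=\{X\in\mathfrak b:(\omega,X)\le z_\omega\text{ for all }\omega\in\mathcal R\cap\mathfrak b\}.$$
The root hyperplanes cut $\mathfrak b$ into simplicial cones $Q$. Let $X_Q(z)$ be the point where the inequalities with $\omega\in Q$ are tight. Call $z$ *ample* if every $X_Q(z)$ satisfies all the other inequalities strictly. In that case $\Pi_B(z)$ is a simple polytope with vertices $X_Q(z)$, because the normal cones $Q$ cover $\mathfrak b$.

By Lemma 2 there is a quasi-polynomial $E_B$, of degree at most $\dim B$, such that
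$$E_B(z)=\#\bigl(X_*(B)\cap\Pi_B(z)\bigr)\qquad\text{for ample }z.$$

**Proposition 8.** *Let $g=h_1^{-1}\gamma h_2$, with $h_i\in H$ and $\gamma$ standard of type $(B,w)$. Put $x_1=h_1x$, $x_2=h_2y$ and $\Sigma=\sum_{i=1,2}(\sigma(h_i)+\sigma(x_i))$. Define $v_T(g,x,y)=E_B(z)$, where*
$$z_\omega=T(\omega)+\min\{\ell_\omega(h_1)+\ell_{-\omega}(x_1),\ \ell_{w\omega}(h_2)+\ell_{-w\omega}(x_2)\}.$$
*Then $v_T$ is a quasi-polynomial in $T$ of degree at most $\dim A_g$, with a period lattice independent of $(g,x,y)$. Moreover,*
$$\mathcal U_T=v_T\ge1\quad\text{if }d(T)\ge C\Sigma,\qquad\text{and}\qquad \mathcal U_T+|v_T|\ll(\|T\|+\Sigma)^r\quad\text{for all }T.$$

The minimum generalizes the minimum of two orthogonal sets in [DHS]. The equality with $\mathcal U_T$ shows that $v_T$ is independent of all choices and invariant under $A_g$.

*Proof.* By (7),
$$\mathcal U_T=\int_Bu_T(h_1^{-1}bx_1)\,u_T(h_2^{-1}w(b)x_2)\,db.$$
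Suppose that $d(T)\ge C\Sigma$. By Lemma 7, this integral counts the lattice points of $\Pi_B(z)$. The point $0$ is among them, since $T(\omega)\gg d(T)$.

We check that $z$ is ample. Write $Q=w_1\sum_{i\in I}\mathbb R_{\ge0}\omega_i$. Then $X_Q(z)=w_1T_I+O(\Sigma)$. Let $\omega\in W\omega_j$ differ from all $\omega_i$ with $i\in I$. Its orbit under $\langle s_k:k\notin I\rangle$ is not $\{\omega_j\}$. Averaging (R3) over this orbit gives $(\omega,T_I)\le T(\omega)-c'\,d(T)$ with $c'>0$. So $z$ is ample when $C$ is large.

The upper bounds follow from (S1) and the degree of $E_B$. ∎

For regular $g$, put $n(g)=\max(0,\operatorname{val}D(g))$.

**Lemma 9.** *Let $\Omega\subset G$ be compact. Suppose that $g\in\Omega$ is regular and that $x^{-1}gy\in\Omega$. After translating $(x,y)$ by $A_g$, the data in Proposition 8 can be chosen with $\Sigma\ll1+n(g)$.*

*Proof.* Enlarge $\Omega$ to a set of the form $\{\sigma\le N\}$. Let $S(n)\in\mathbb Z_{\ge0}\cup\{\infty\}$ be the least bound for $\Sigma$ that can be achieved for all such triples with $n(g)\le n$.

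We first show that $S(n)$ is finite. Both $g$ and $g'=x^{-1}gy$ lie in the compact set $\Omega\cap\{|D|\ge q^{-n}\}$. Cover this set by finitely many of the neighbourhoods of Lemma 4(b). By the remark after Lemma 6, we can write $g=h_1^{-1}\gamma h_2$ and $g'=h_1'^{-1}\gamma'h_2'$, with $\gamma,\gamma'$ standard, with all $h_i,h_i'$ bounded, and with $\mathfrak l_\gamma,\mathfrak l_{\gamma'}$ in a finite set of subalgebras.

The element $h_1xh_1'^{-1}$ carries $\mathfrak l_{\gamma'}$ to $\mathfrak l_\gamma$. So it lies in one of finitely many cosets $N_H(\mathfrak l_\gamma)h$. The algebra $\mathfrak l_\gamma$ contains a Cartan subalgebra of $\mathfrak g$, so it is self-normalizing. Hence $N_H(\mathfrak l_\gamma)^\circ=H_\gamma$, which is compact modulo $B$ by Lemma 6. After a translation, $x_1=h_1x$ is therefore bounded. So is $x_2=\gamma^{-1}x_1g'$. Thus $S(n)<\infty$.

Next, $S$ is first-order definable, with parameters, in the valued field $F$. The only point to check is the condition of being standard. There are finitely many types. A regular $\gamma$ is standard of type $(B,w)$ exactly when (7) holds and no element of $H\gamma H$ satisfies (7) for a type of larger dimension. This is a first-order condition.

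Subsets of $\mathbb Z^m$ definable in $F$ are Presburger sets, and Presburger functions are affine on each piece of a finite partition [Cl, Theorems 6 and 1]. Hence $S(n)\ll1+n$. ∎

## 6. Proof of Theorem B

**Proposition 10.** *Assume* (C)*, and let $\Omega\subset G$ be compact. For some $\varepsilon>0$,*
$$\int_{H\times H}\int_G\mathbf 1_\Omega(g)\,\mathbf 1_\Omega(x^{-1}gy)\,|D(g)|^{-\varepsilon}\,u_T(x)u_T(y)\,dg\,dx\,dy\ll(1+\|T\|)^r.$$

*Proof.* We may take $\Omega$ open and bi-$K$-invariant. Decompose the integral as in (3) and (4), and use (S3). It is bounded by a constant times a finite sum of expressions
$$\sum_{X\in\Gamma,\ \|X\|\ll1+\|T\|}q^{\rho_{\mathfrak h}(wX)+\rho_{\mathfrak h}(w'X)}\int_{\Omega_X}|D'(g)|^{-\varepsilon}\,dg. \tag{9}$$
Here $D'(g)=D(n_wgn_{w'}^{-1})$, and $\Omega_X=\Omega'\cap a^X\Omega'a^{-X}$ for a fixed compact open set $\Omega'$. The function $D'$ is invariant under conjugation by $A$. Covering $\Omega'$ by cosets of a compact open subgroup and using (S3) gives $\operatorname{vol}\Omega_X\ll q^{-\rho_{\mathfrak g}(X)}$.

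Put $I_0=\{i:\kappa_{w,w'}(\omega_i)=0\}$. Fix $I\subset I_0$, put $\nu=\sum_{i\in I}\omega_i$, and let $P=MU$ be the parabolic subgroup of $G$ attached to $\nu$. Then $\kappa(w\nu)=\kappa(w'\nu)=0$. By Lemma 5(c), the set $n_wMn_{w'}^{-1}$ contains a regular element. So $D'$ is not identically zero on $M$.

Contracting $U$ by powers of $a^\nu$ shows that $D'(mu)=D'(m)$. Hence $m\mapsto D'(mg)$ is a nonzero regular function on the connected group $M$ for every $g\in P$. This is an open condition on $g$, so it holds on a compact neighbourhood $V$ of $\Omega'\cap P$.

Choose a compact open subgroup $J\subset M$ with $J\Omega'=\Omega'$. We claim that, for some $\varepsilon_0>0$,
$$\sup_{g\in V}\int_J|D'(mg)|^{-\varepsilon_0}\,dm<\infty. \tag{10}$$
Near any point of $J\times V$, make a linear change of the local coordinates on $M$ and apply Weierstrass preparation. It writes $D'(mg)$ as a unit times a monic polynomial, of some degree $k$, in one coordinate of $m$. If $k\varepsilon_0<1$, the integral in that coordinate is bounded independently of the coefficients: factor the polynomial over $\bar F$ and use Hölder's inequality. Compactness now gives (10).

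Take one $\varepsilon_0$ for all $I\subset I_0$. By Lemma 3(a) there is one $N$ such that, for each $I$, we have $\Omega_X\subset V$ whenever $n_i\ge N$ for all $i\in I$.

Given $X=\sum n_i\omega_i$, use the set $I=\{i\in I_0:n_i\ge N\}$. The set $\Omega_X$ is left invariant under $J_X=J\cap a^XJa^{-X}$. Average over $J_X$, and apply Hölder's inequality and (10). For $\varepsilon\le\varepsilon_0$ this gives
$$\int_{\Omega_X}|D'|^{-\varepsilon}\ll\operatorname{vol}(\Omega_X)\,[J:J_X]^{\varepsilon/\varepsilon_0}.$$
The $\omega_i$ with $i\in I$ are central in $M$, and $n_i<N$ for $i\in I_0\setminus I$. So (S3) gives $[J:J_X]\ll q^{C\sum_{i\notin I_0}n_i}$. The term of index $X$ in (9) is therefore
$$\ll\prod_{i\notin I_0}q^{-n_i(\kappa_{w,w'}(\omega_i)-C\varepsilon/\varepsilon_0)}.$$
This is at most 1 for small $\varepsilon$, and there are $O((1+\|T\|)^r)$ terms. ∎

**Proof of Theorem B.** *Part 1.* Let $\Omega$ be a compact set containing both supports. Let $\mathcal Y_n$ be the part of the domain of (2) on which $g\in\Omega$, $x^{-1}gy\in\Omega$ and $n(g)=n$. By Proposition 8 and Lemma 9, on $\mathcal Y_n$ we have
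$$\mathcal U_T=v_T\ge1\quad\text{if }d(T)\ge C(1+n),\qquad \mathcal U_T+|v_T|\ll(1+n+\|T\|)^r. \tag{11}$$
Take $T=k(1+n)T_0$, with $k$ a large fixed integer. Then (11) and Proposition 10 give
$$\operatorname{meas}(\mathcal Y_n)\ll q^{-\varepsilon n}\int_{\mathcal Y_n}|D|^{-\varepsilon}\,\mathcal U_T\ll(1+n)^rq^{-\varepsilon n}.$$
So (2) converges absolutely. The weights lie in one finite-dimensional space of quasi-polynomials, so $J^T(f)$ is a quasi-polynomial. By (11),
$$|K^T(f)-J^T(f)|\ll\sum_{n>d(T)/C-1}(1+n+\|T\|)^{2r}q^{-\varepsilon n}.$$
This tends to zero along every ray $T=T_1+kT_0$ with $T_1\in\Lambda$ and $k\to\infty$.

Each $\chi\in\mathcal E$ is nonnegative on $\mathfrak a^+$, so it is a nonnegative combination of the $\alpha_i$. If $\chi\ne0$, then $\chi(T)\ge c\,d(T)$. By Theorem A, the quasi-polynomial $p_0(T,f)-J^T(f)$ therefore tends to zero along every such ray. Hence it vanishes identically.

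*Part 2.* If all cocharacters are balanced, then $\kappa=0$ and $\mathcal E=\{0\}$. For a Galois pair with $E=F(\sqrt a)$, multiplication by $\sqrt a$ is an $H$-isomorphism $\mathfrak h\to\mathfrak p$. So all cocharacters are balanced, and (C) holds.

*Part 3.* If $\kappa$ vanished at an interior point of a chamber, it would vanish on that chamber. Applying (C) to a generic cocharacter there would give $\dim\mathfrak h_\alpha=\dim\mathfrak p_\alpha$ for all $\alpha\in\Phi$. Every cocharacter would then be balanced. So under the hypothesis of part 3, every $\kappa_{w,w'}(T_0)$ is positive.

Take $f_1=f_2=\mathbf 1_\Omega$, with $\Omega$ a bi-$K$-invariant compact open neighbourhood of 1. Let $\nabla$ be the product of the $r$ difference operators $\phi(T)\mapsto\phi(T)-\phi(T-\alpha_i^\vee)$. By (3), $\nabla K^T(f)$ is the sum of those $c_\iota(X)$ for which $T-X-\zeta_\iota\in\sum_i[0,1)\alpha_i^\vee$.

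At $T=kT_0$ this sum is positive: all terms are nonnegative, and the term with $\iota=(1,1,0,0)$ and $X=T$ is positive. By (5), the sum tends to zero as $k\to\infty$. No quasi-polynomial behaves this way. ∎

## 7. Proof of Theorem C

Let $g_0$ be $\theta$-semisimple, with associated group $L$. Let $A'$ be a maximal split torus of $H_{g_0}$. Let $J\subset G$ be a compact open subgroup, and take $f_1=f_2=\mathbf 1_{KJg_0K}$.

For $\lambda\in X_*(A')$ put $a=a^\lambda$ and $a'=g_0^{-1}ag_0$. Then $K_f(a,a')\ge\operatorname{vol}(J\cap aJa^{-1})$. By (S3) and Lemma 4(a), the integral of $K_f$ over $KaK\times Ka'K$ is $\gg q^{-\kappa^L(\lambda)}$. By (S1), each double coset $KaK$ arises from boundedly many $\lambda$. So for some $c>0$ and all large $k$,
$$K^{kT_0}(f)\gg\sum_{\lambda\in X_*(A'),\ \|\lambda\|\le ck}q^{-\kappa^L(\lambda)}. \tag{12}$$
Taking $g_0=1$ proves part 1.

For part 2, let $\lambda$ be unbalanced with $\kappa(\lambda)=0$. Choose $g_0$ and $A'$ by Lemma 5 with $\mu=\lambda$, and put $d=\dim A'$. By Lemma 5(b), $\kappa^L$ vanishes on an open cone. So (12) gives $K^{kT_0}(f)\gg k^d$.

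If $J$ is small, every element of $\operatorname{supp}f_1$ lies in $Kg_1K$ for some $g_1=e^Xg_0$ as in Lemma 4(b). Suppose that $g_1$ is regular. Then $A_{g_1}\subset H_{g_0}$.

Assume that $\dim A_{g_1}=d$. Then an $H_{g_0}$-conjugate $\lambda_1$ of $\lambda$ lies in $A_{g_1}$. By Lemma 6, it acts trivially on $\mathfrak l_{g_1}$, which is the generalized kernel of $\operatorname{ad}X$ on $\mathfrak l$ and contains $X$. So for $j\ne0$, the map $\operatorname{ad}X$ is an automorphism of $\mathfrak l_j(\lambda_1)$ that anticommutes with $\theta$. This gives $t_j^L(\lambda)=0$ for all $j>0$. But $t_j^L(\lambda)=t_j(\lambda)$ by Lemma 4(a), and $\lambda$ is unbalanced.

Hence $\dim A_{g_1}<d$. Proposition 8 then gives the bound on the degree. ∎

## 8. Proof of Theorem D

We work over $\bar F\cong\mathbb C$, and view cocharacters as semisimple elements of $\mathfrak h$ with integer eigenvalues. The centre of $\mathfrak g$ plays no role, so we may assume that $\mathfrak g$ is semisimple.

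By [BK, Proposition 1.5], $2\rho_{\mathfrak h}\le\rho_{\mathfrak g}$ holds if and only if $\mathfrak h^\perp=\mathfrak p$ contains a regular element of $\mathfrak g$. Equivalently, a Cartan subspace has abelian centralizer. So $\kappa\ge0$ for nice pairs.

Let the pair be nice, and let $\kappa(\lambda)=0$. We prove that $\lambda$ is balanced by induction on $\dim\mathfrak g$. The case $\mathfrak g=0$ is trivial.

Suppose first that $\mathfrak p_0(\lambda)\ne0$. The Killing form is nondegenerate on this space, so it contains a non-nilpotent element. The semisimple part $X\ne0$ of that element also lies in $\mathfrak p_0(\lambda)$. On $[X,\mathfrak g]$, the map $\operatorname{ad}X$ is invertible, preserves the grading, and anticommutes with $\theta$. So $\mathfrak g$ and the centralizer $\mathfrak g^X$ have the same numbers $t_j(\lambda)$. A Cartan subspace containing $X$ is also a Cartan subspace for $\mathfrak g^X$, and its roots there form a subsystem. So $\mathfrak g^X$ is nice, and induction applies.

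Now suppose that $\mathfrak p_0(\lambda)=0$ and $\mathfrak g\ne0$. We derive a contradiction. In this case $\mathfrak h$ contains a Cartan subalgebra of $\mathfrak g$ through $\lambda$, and $\theta$ preserves each simple factor. By the argument at (6), $\kappa$ vanishes near $\lambda$, hence on a Weyl chamber. For the corresponding half-sums of positive roots, this says that $\varrho_{\mathfrak g}=2\varrho_{\mathfrak h}$.

A simple root of $\mathfrak g$ that is a root of $\mathfrak h$ would be simple for $\mathfrak h$, and pairing with its coroot would give $1=2$. So all simple root spaces lie in $\mathfrak p$, and $\theta$ acts on $\mathfrak g_\alpha$ by $(-1)^{\operatorname{ht}\alpha}$.

Fix a simple factor. The number of its roots of height $k$ equals the number of its exponents $e\ge k$ (Shapiro, Steinberg, Kostant). Evaluating $\kappa$ at the half-sum of its positive coroots gives
$$0=\sum_{\alpha>0}(-1)^{\operatorname{ht}\alpha+1}\operatorname{ht}\alpha=\sum_{e\text{ odd}}\frac{e+1}2-\sum_{e\text{ even}}\frac e2. \tag{13}$$
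The right side is positive if all exponents are odd. In the remaining types it takes these values:

| Type | $A_{2n-1}$ | $A_{2n}$ | $D_n$, $n$ odd | $E_6$ |
|---|---|---|---|---|
| Value | $n$ | $0$ | $(n-1)^2/2$ | $8$ |

So the factor is $\mathfrak{sl}_{2n+1}$, with fixed algebra $\mathfrak s(\mathfrak{gl}_{n+1}\oplus\mathfrak{gl}_n)$. Its restricted root system is $BC_n$, which is not reduced. This contradiction completes the induction.

Conversely, suppose that $H$ is split and that (C) holds. Every geometric cocharacter of $H$ is conjugate to a rational one, so (C) holds over $\bar F$. By [BK], a Cartan subspace has abelian centralizer. Among irreducible pairs with this property, only $(\mathfrak{sl}_{2n+1},\mathfrak s(\mathfrak{gl}_{n+1}\oplus\mathfrak{gl}_n))$ has a non-reduced restricted root system [He, Ch. X, Table VI].

For such a factor, realize $\theta$ as conjugation by $\operatorname{diag}(1,-1,\dots,1)$, and let $\lambda$ be the sum of the positive coroots. The computation in (13) gives $\kappa(\lambda)=0$, while $t_2(\lambda)=2n\ne0$. So (C) excludes this factor, and the pair is nice. ∎
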